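\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{ques}[teo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\dlp}{\dim_{\ell^p}}
\newcommand{\ldm}{\mathrm{ldim}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\comp}{\mathsf{c}}

\title{Intersections of invariant subspaces of $\ell^p$ for $1\le p\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Gournay's \emph{Further properties of $\ell^p$ dimension} asserts that, for $\Gamma$ amenable and $p\in[1,2]$, a non-zero closed invariant subspace of $\ell^p(\Gamma;V)$ meets some term of any increasing sequence of closed invariant subspaces with dense union. We show that this is false for every $p\in\,]1,2[$, already for $\Gamma=\zz$. The counterexample is elementary and works in every group with an infinite Abelian subgroup. For $p=1$ and $p=2$ the assertion is true, and short proofs are given. The step of the original argument which fails is the monotonicity of $\ell^p$ dimension under injective maps.
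\end{abstract}

\section{Introduction}\label{sintro}

Let $\Gamma$ be a countably infinite group and $V=\kk^m$, where $\kk=\rr$ or $\mathbb C$ and $m\geq1$. The group acts on $\ell^p(\Gamma;V)$ by left translations. The norm of $V$ plays no role, so this space will be identified with $\ell^p(\Gamma\times\{1,\dots,m\})$. Following \cite{MP}, an \emph{exhaustion} is an increasing sequence of closed invariant subspaces whose union is dense. The next question, which comes from $\ell^p$ cohomology, is due to D.~Gaboriau (see \cite[Question 1.1]{Gou}).

\begin{ques}\label{qgab}
Given an exhaustion $(Y_n)$ of $\ell^p(\Gamma;V)$ and a closed invariant subspace $Y\neq\{0\}$, must $Y\cap Y_k$ be non-zero for some $k$?
\end{ques}

According to \cite[Theorem 1.2]{Gou}, the answer is positive whenever $\Gamma$ is amenable and $p\in[1,2]$. The purpose of this work was to find a simpler proof of that theorem. No proof can be given at full strength, because the statement is false.

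\begin{teo}\label{tneg}
Let $p\in\,]1,2[$ and suppose that $\Gamma$ has an infinite Abelian subgroup (for instance $\Gamma=\zz$). There are a closed invariant subspace $Y\neq\{0\}$ and an exhaustion $(Y_n)$ of $\ell^p(\Gamma;V)$ such that $Y\cap Y_n=\{0\}$ for all $n$.
\end{teo}

At the two remaining exponents, all the conclusions of \cite[Theorem 1.2]{Gou} hold.

\begin{teo}\label{tpos}
For $p\in\{1,2\}$ and any $\Gamma$, question \ref{qgab} has a positive answer. The intersection $Y\cap Y_k$ is then infinite dimensional and, if $\Gamma$ is amenable, has positive $\ell^p$ dimension.
\end{teo}

Section \ref{sprop} reduces theorem \ref{tneg} to the existence of finitely many elements of $\ell^1$ with three properties. Section \ref{sprel} contains preliminaries on Abelian groups, section \ref{sprod} the norm estimates, and section \ref{sint} the construction of these elements. Theorem \ref{tpos} is proved in section \ref{spos}. Section \ref{sinv} locates the error in \cite{Gou}, and section \ref{sfin} closes with remarks and a question. No result of \cite{Gou} is used.

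The closest earlier work is that of Monod and Petersen \cite{MP}, who obtained the conclusion of theorem \ref{tneg} in $\ell^p(\Gamma)$ for $2<p<\infty$; for $p\le2$ they quote the positive answer of \cite{Gou}. Together with their result, the two theorems above show that, in $\ell^p(\zz)$ with $1\le p<\infty$, the answer is positive exactly when $p=1$ or $2$. We follow \cite{MP} in passing to an Abelian subgroup and in taking kernels of convolutions as subspaces. Their example rests on singular measures with Fourier coefficients in $\ell^p$, and there are none when $p\leq2$.

Two further ideas are borrowed. Building functions from many independent dilates of one bump, and passing to infinite products, goes back to the constructions of sets of uniqueness for $\ell^p$ by Newman, Katznelson and Hirschman \cite{New,Kat,HK}; see \cite{LP} for a recent account. The model for our example is the fact that a finite union of zero sets of analytic functions may be a set of uniqueness. This is known in Bergman spaces \cite{Hor}, in Fock spaces \cite{Zhu}, and for Taylor coefficients in $\ell^p$ with $p>2$ \cite{ACP}.

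\section{Properties}\label{sprop}

Until the end of section \ref{sint}, $p\in\,]1,2[$ is fixed and $q=p/(p-1)>2$. Convolution is written as a product, $(ya)(\gamma)=\sum_\eta y(\gamma\eta^{-1})a(\eta)$, and its unit is the Dirac mass $\delta$. For scalar $a$, the map $y\mapsto ya$ commutes with left translations, and
\[
\|ya\|_p\le\|y\|_p\|a\|_1,\qquad \|ya\|_\infty\le\|y\|_p\|a\|_q .
\]
A \emph{$(K,\eps)$-splitting} on an Abelian group $H$ consists of real functions $h_1,\dots,h_K$, $u_1,\dots,u_K\in\ell^1(H)$ with these properties:
\begin{enumerate}\renewcommand{\labelenumi}{S\arabic{enumi}}
\item (Absorption) $h_iu_i=u_i$ for all $i$;
\item (Smallness) $\|h_i\|_p<\eps$ for all $i$;
\item (Approximation) $\|\delta-(u_1+\dots+u_K)\|_q<\eps$.
\end{enumerate}

\begin{teo}\label{tsplit}
There is an integer $K=K(p)$ such that every infinite Abelian group has a $(K,\eps)$-splitting for every $\eps>0$.
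\end{teo}

The point is that $K$ does not depend on $\eps$. This is all that the counterexample requires.

\begin{proof}[Proof of theorem \ref{tneg}]
Let $H\subset\Gamma$ be an infinite Abelian subgroup. For $l=1,2,\dots$ in turn, choose a $(K,\eps_l)$-splitting $(h_{i,l},u_{i,l})_{i\le K}$ on $H$, where
\[
\eps_l=2^{-l}\prod_{i\le K}\ \prod_{l'<l}\big(1+\|h_{i,l'}\|_1\big)^{-1}.
\]
Extend these functions by zero to $\Gamma$, and put
\[
Z_{i,n}=\{y\in\ell^p(\Gamma;V)\mid y\,u_{i,l}=0\text{ for all }l\geq n\}.
\]
These subspaces are closed, invariant and increasing in $n$.

For each $i$, they form an exhaustion. Indeed, fix $n$ and let $f_L=\prod_{l=n}^L(\delta-h_{i,l})$, with $f_{n-1}=\delta$. By S2,
\[
\|f_L-f_{L-1}\|_p\le\|f_{L-1}\|_1\|h_{i,L}\|_p\le2^{-L},
\]
so $f_L$ converges in $\ell^p$ to some $f$ with $\|f-\delta\|_p\le2^{1-n}$. By S1 and the commutativity of $H$, $f_Lu_{i,l}=0$ for $n\le l\le L$. Hence $fv\in Z_{i,n}$ for every $v\in V$. The closure of $\bigcup_nZ_{i,n}$ therefore contains each $\delta v$ and its translates, so it is the whole space.

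On the other hand, $Z_{1,n}\cap\dots\cap Z_{K,n}=\{0\}$ for every $n$. Indeed, if $y$ lies in this intersection and $l\ge n$, then $y=y(\delta-\sum_iu_{i,l})$. By S3, $\|y\|_\infty\le\eps_l\|y\|_p$, which tends to $0$ as $l\to\infty$.

Let $r$ be the largest integer such that $Y:=Z_{1,n_0}\cap\dots\cap Z_{r,n_0}$ is non-zero for some $n_0$. Then $1\le r<K$, and $Y_n:=Z_{r+1,n}$ is an exhaustion. Finally, $Y\cap Y_n$ is contained in $\bigcap_{i\le r+1}Z_{i,\max(n,n_0)}$, which is $\{0\}$ by the choice of $r$.
\end{proof}

\section{Definitions and Abelian groups}\label{sprel}

Call a pair $(G,\theta)$ \emph{admissible} if either $G=\zz$ and $0<\theta\le\frac12$, or $G$ is a non-trivial finite Abelian group and $\theta=1/|G|$. The finite groups are only needed when $H$ has finite exponent.

The next lemma provides the basic functions. On the Fourier side, $\xi$ is a cut-off function of a set of measure about $\theta$, $\sigma$ is a probability density living where the cut-off is $1$, and $\rho$ is one living where it is $0$.

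\begin{lem}\label{lblock}
There is a constant $C\geq1$ such that, for every admissible $(G,\theta)$, there are real $\xi,\sigma,\rho\in\ell^1(G)$ with
\[
\xi\sigma=\sigma,\qquad \xi\rho=0,\qquad \sigma(0)=\rho(0)=1,\qquad|\xi(0)|\le C\theta,
\]
\[
\|\xi\|_p\le C\theta^{1/q},\qquad\|\rho-\delta\|_q\le C\theta^{1/p},\qquad\|\sigma-\rho\|_q\le C\theta^{-1/q}.
\]
\end{lem}

\begin{proof}
There are an absolute constant $C_0\ge1$ and real $a_1,a_2,a_3\in\ell^1(G)$ with
\[
a_1a_2=a_1,\quad a_2a_3=a_2,\quad\|a_l\|_\infty\le\theta,\quad\|a_l\|_1\le C_0,\quad a_1(0)\geq\theta/C_0 .
\]
If $G$ is finite, take each $a_l$ constant equal to $\theta$. If $G=\zz$, fix non-zero smooth even functions $\phi_1,\phi_2,\phi_3:\rr\to[0,1]$ supported in $[-\frac12,\frac12]$, with $\phi_{l+1}=1$ on the support of $\phi_l$. Let $a_l(k)=\theta\widehat{\phi_l}(\theta k)$ be the Fourier coefficients of $\phi_l(x/\theta)$, seen as a function on $\rr/\zz$. The bounds follow from $|\widehat{\phi_l}|\le1$, $\widehat{\phi_l}(x)=O\big((1+x^2)^{-1}\big)$ and $\widehat{\phi_1}(0)>0$.

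In both cases $\|a_l\|_r\le C_0\theta^{1-1/r}$ for all $r\geq1$. Put
\[
\xi=a_2,\qquad\sigma=\frac{a_1}{a_1(0)},\qquad\rho=\frac{\delta-a_3}{1-a_3(0)}.
\]
The identities are immediate. Furthermore $\|\sigma-\delta\|_q\le\|\sigma\|_q\le C_0^2\theta^{-1/q}$ and $\|\rho-\delta\|_q\le2\|a_3\|_q\le2C_0\theta^{1/p}$, so $C=3C_0^2$ works.
\end{proof}

The splittings will be built on a power $G^n$ and then moved to $H$.

\begin{lem}\label{ltrans}
Let $H$ be an infinite Abelian group. There are admissible pairs $(G,\theta)$, with $\theta$ arbitrarily small, such that $H$ has a $(K,\eps)$-splitting as soon as some power $G^n$ has one.
\end{lem}

\begin{proof}
Suppose first that $H$ has elements of infinite or arbitrarily large order, and take $G=\zz$. For any finite $F\subset\zz^n$, there is a homomorphism $\pi:\zz^n\to H$ which is injective on $F$: take $\pi(k)=(\sum_ik_iM^i)g$, with first $M$ and then the order of $g\in H$ large enough. Summation over the fibres of $\pi$ is a unital algebra homomorphism $\pi_*:\ell^1(\zz^n)\to\ell^1(H)$, so it preserves S1. It also satisfies
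\[
\|\pi_*a\|_r\le\|a\|_r+\|a\|_{\ell^1(F^\comp)}\qquad(r\geq1).
\]
Hence it preserves the strict inequalities S2 and S3 if $F$ is large enough.

Otherwise $H$ has finite exponent. If multiplication by each prime had finite kernel, so would multiplication by the exponent, and $H$ would be finite. Thus $H$ contains an infinite vector space over a finite prime field. If $G$ is any non-zero finite subspace of it, then every $G^n$ embeds in $H$, and a splitting can be extended by zero.
\end{proof}

\section{Products}\label{sprod}

Fix an admissible pair $(G,\theta)$. For $a\in\ell^1(G)$, let $a^{(i)}\in\ell^1(G^n)$ be the copy of $a$ on the $i$-th factor. For $S\subset\{1,\dots,n\}$, write $a_S=\prod_{i\in S}a^{(i)}$. A product of elements living on distinct factors is a tensor product, so its $\ell^r$ norm is the product of their $\ell^r$ norms. For $0\le j,k\le n$, define
\[
E_j=\sum_{|S|=j}\xi_S,\qquad
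\mu_k=\binom nk^{-1}\sum_{|S|=k}\sigma_S\,\rho_{S^\comp},\qquad
\nu_j=\binom nj^{-1}\sum_{|S|=j}(\sigma-\rho)_S\,\rho_{S^\comp}.
\]
On the Fourier side, $\mu_k$ is a probability density on the set where $k$ of the $n$ cut-offs equal $1$ and the others vanish.

\begin{lem}\label{lalg}
$E_j\mu_k=\binom kj\mu_k$ and $\mu_k=\sum_j\binom kj\nu_j$.
\end{lem}

\begin{proof}
The product $\xi_T\,\sigma_S\rho_{S^\comp}$ equals $\sigma_S\rho_{S^\comp}$ if $T\subset S$, and $0$ otherwise. This gives the first identity. For the second, expand $\sigma_S\rho_{S^\comp}=\sum_{T\subset S}(\sigma-\rho)_T\,\rho_{T^\comp}$. A given set $T$ of size $j$ is contained in a proportion $\binom kj/\binom nj$ of the sets $S$ of size $k$.
\end{proof}

The hypothesis $p<2$ enters only through the next lemma. Put $A=8C$.

\begin{lem}\label{lnorm}
Fix $\tau\geq1$ and let $n=\lceil\tau\theta^{1-p}\rceil$. If $\theta$ is small enough in terms of $p$ and $\tau$, then for $1\le j\le n$,
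\[
\|E_j\|_p\le\big(A(2\tau/j)^{1/p}\big)^j,\qquad\|\nu_j\|_q\le\big(A(j/\tau)^{1/p}\big)^j .
\]
Moreover, $\|\nu_0-\delta\|_q\to0$ as $\theta\to0$.
\end{lem}

\begin{proof}
Let $t=n\theta^{p-1}\in[\tau,2\tau]$. Since $p<2<q$,
\[
n\theta^{q-1}\le n\theta=t\theta^{2-p}\longrightarrow0\qquad(\theta\to0),
\]
so it may be assumed that $n\theta\le(2C)^{-q}$. Both bounds come from Cauchy's estimate on a circle $|w|=R$, applied to a Riesz product with values in the complex space $\ell^p(G^n)$ or $\ell^q(G^n)$.

The first product is $\sum_jw^jE_j=\prod_i(\delta+w\xi)^{(i)}$. Separating the value at $0$ from the others gives
\[
\|\delta+w\xi\|_p^p\le(1+CR\theta)^p+(CR)^p\theta^{p-1}\le\exp\big(pCR\theta+(CR)^p\theta^{p-1}\big).
\]
Choose $CR=(j/t)^{1/p}$, which is at most $j$. The product then has norm at most $\exp(jn\theta+j/p)\le e^{2j}$. Therefore
\[
\|E_j\|_p\le e^{2j}R^{-j}=\big(e^2C(t/j)^{1/p}\big)^j .
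\]

The second product is $\sum_jw^j\binom nj\nu_j=\prod_i\big(\rho+w(\sigma-\rho)\big)^{(i)}$. Each factor takes the value $1$ at $0$, and its other values have $\ell^q$ norm at most $C\theta^{-1/q}(\theta+R)$. Choose $2CR=(j\theta/n)^{1/q}$. Then $\theta\le R$, because $(2C)^qn\theta^{q-1}\le1$. So the product has norm at most
\[
\big(1+(2CR)^q/\theta\big)^{n/q}=(1+j/n)^{n/q}\le e^j .
\]
As $\binom nj\geq(n/j)^j$, it follows that
\[
\|\nu_j\|_q\le(j/n)^je^jR^{-j}=\big(2eC(j/t)^{1/p}\big)^j .
\]

Lastly, $\nu_0=\prod_i\rho^{(i)}$ takes the value $1$ at $0$. Hence $\|\nu_0-\delta\|_q^q\le(1+C^q\theta^{q-1})^n-1$, which tends to $0$.
\end{proof}

\section{Interpolation}\label{sint}

The coefficients of both the $h_i$ and the $u_i$ come from the classical majority polynomial
\[
Q_d(s)=\sum_{i=d}^{2d-1}\binom{2d-1}is^i(1-s)^{2d-1-i}=\sum_{j=d}^{2d-1}c_{d,j}\,s^j\qquad(d\geq1).
\]

\begin{lem}\label{lmaj}
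\begin{enumerate}\renewcommand{\labelenumi}{{\normalfont(\alph{enumi})}}
\item $\sum_j|c_{d,j}|\le9^d$.
\item $Q_d(1+x)=1-Q_d(-x)$.
\item If $b\geq2d-1$ and $b-d<k\le b$ are integers, then $\sum_jc_{d,j}\binom kj/\binom bj=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum in (a) is at most $\sum_i\binom{2d-1}i2^{2d-1-i}\le3^{2d-1}$. The binomial formula gives $Q_d(s)+Q_d(1-s)=1$, whence (b).

For (c), draw $2d-1$ balls without replacement from an urn of $b$ balls, $k$ of which are red. Let $\Lambda$ be the linear form on polynomials of degree at most $2d-1$ defined by $\Lambda(s^j)=\binom kj/\binom bj$. This number is the probability that $j$ given draws are red. By inclusion--exclusion, $\Lambda(s^i(1-s)^l)$ is the probability that $i$ given draws are red and $l$ other given draws are not. So $\Lambda(Q_d)$ is the probability that at least $d$ draws are red. It equals $1$, since at most $d-1$ balls are not red.
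\end{proof}

\begin{proof}[Proof of theorem \ref{tsplit}]
Choose $T\geq2$, and then an integer $K$, so that
\[
A(2/T)^{1/p}\le\tfrac1{10},\qquad A(2T)^{1/p}(2/K)^{1/q}\le\tfrac1{10}.
\]
They depend only on $p$. Given $\eps>0$, choose $d\geq1$ with $(9/10)^d<\eps/2$, and put $N=Kd$ and $\tau=TN$. Let $(G,\theta)$ be any admissible pair with $\theta$ so small that the bounds of lemma \ref{lnorm} hold and $\|\nu_0-\delta\|_q<\eps/2$. Note that $n\geq\tau\geq2N$. By lemma \ref{ltrans}, it is enough to find a $(K,\eps)$-splitting on $G^n$.

Cut $\{N,\dots,2N-1\}$ into $K$ intervals of $d$ integers, with right ends $b_i=N+id-1$, and set
\[
u_i=\sum_{b_i-d<k\le b_i}c_{N,k}\,\mu_k,\qquad
h_i=\sum_{j=d}^{2d-1}c_{d,j}\binom{b_i}j^{-1}E_j .
\]

\emph{Absorption.} Since $b_i\geq2d-1$, lemmas \ref{lalg} and \ref{lmaj}(c) give $h_i\mu_k=\mu_k$ whenever $b_i-d<k\le b_i$. Hence $h_iu_i=u_i$.

\emph{Smallness.} For $d\le j<2d$, one has $\binom{b_i}j\geq(b_i/j)^j\geq(N/j)^j$ and $j/N\le2/K$. By lemma \ref{lnorm},
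\[
\binom{b_i}j^{-1}\|E_j\|_p\le\Big(A\Big(\frac{2TN}j\Big)^{1/p}\frac jN\Big)^j=\big(A(2T)^{1/p}(j/N)^{1/q}\big)^j\le10^{-d}.
\]
Lemma \ref{lmaj}(a) then gives $\|h_i\|_p\le(9/10)^d<\eps$.

\emph{Approximation.} The number $\sum_kc_{N,k}\binom kj$ is the coefficient of $x^j$ in $Q_N(1+x)$. So lemmas \ref{lalg} and \ref{lmaj}(b) yield
\[
\sum_{i=1}^Ku_i=\sum_{k=N}^{2N-1}c_{N,k}\,\mu_k=\nu_0-\sum_{j=N}^{2N-1}(-1)^jc_{N,j}\,\nu_j .
\]
For $N\le j<2N$, lemma \ref{lnorm} gives $\|\nu_j\|_q\le\big(A(2/T)^{1/p}\big)^j\le10^{-N}$. Consequently
\[
\Big\|\delta-\sum_iu_i\Big\|_q\le\|\delta-\nu_0\|_q+(9/10)^N<\eps.\qedhere
\]
\end{proof}

\section{Positivity}\label{spos}

From now on $p\in[1,2]$. Let us recall \cite[Definitions 3.2 and 3.4]{Gou}. Let $W\subset\ell^p(\Gamma;V)$ be an invariant subspace and $\Omega\subset\Gamma$ a finite set. Denote by $\ldm_\eps(W,\Omega)$ the least codimension of a subspace $L\subset\ell^p(\Gamma;V)$ such that the unit ball of $L\cap W$ has diameter at most $\eps$ for the seminorm $\|\cdot\|_{\ell^p(\Omega)}$. If $\Gamma$ is amenable, with F{\o}lner sequence $(\Omega_i)$, then
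\[
\dlp W=\lim_{\eps\to0}\limsup_{i\to\infty}\frac{\ldm_\eps(W,\Omega_i)}{|\Omega_i|}.
\]
Taking for $L$ the functions which vanish on $\Omega$ shows that $\dlp W\le m$.

The following bound is in the spirit of the trace estimates of \cite[Section 5]{Gou}; see \cite{Hay} for a related bound on Hayes' dimension. It is not needed to answer question \ref{qgab}. It serves only for the last clause of theorem \ref{tpos} and for section \ref{sinv}.

\begin{lem}\label{ldim}
Let $\Gamma$ be amenable and let $y_1,\dots,y_m\in W$ be not all zero. Put $t=|\sum_ay_a(e_\Gamma,a)|$ and $s^2=\sum_a\|y_a\|_2^2$. Then $\dlp W\geq t^2/s^2$.
\end{lem}

\begin{proof}
Assume $t>0$, fix $0<\kappa<t^2/s^2$, and put $c=t-s\sqrt\kappa>0$. Let $\Omega$ be finite and non-empty, and let $D=\Omega\times\{1,\dots,m\}$. Let $B:\kk^D\to W$ be the matrix whose column $(\gamma,a)$ is $\gamma y_a$, and let $M$ be its $D\times D$ block. Then $|\tr M|=t|\Omega|$, and the Hilbert--Schmidt norm of $M$ is at most $s|\Omega|^{1/2}$.

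Let $L$ have codimension at most $\kappa|\Omega|$, and let $P$ be the orthogonal projection of $\kk^D$ onto $B^{-1}(L)$. By Cauchy--Schwarz, $|\tr M(\Id-P)|\le s\sqrt\kappa\,|\Omega|$, so $|\tr MP|\geq c|\Omega|$. If $r_x$ is the Euclidean norm of row $x$ of $BP$, it follows that $\sum_{x\in D}r_x\geq c|\Omega|$. Also, since $p\le2$, $r_x$ is at most the $\ell^p$ norm of row $x$ of $B$. Hence (by convexity for the first inequality)
\[
\sum_{x\in D}r_x^p\geq c^pm^{1-p}|\Omega|,\qquad\sum_{\text{all }x}r_x^p\le|\Omega|\sum_a\|y_a\|_p^p .
\]
Let $g$ be a standard Gaussian vector in $\kk^D$. Then $w=BPg$ lies in $L\cap W$, and $\mathbb E|w(x)|^p$ is a fixed positive multiple of $r_x^p$. So some value of $w$ satisfies $\|w\|_{\ell^p(\Omega)}>\eta\|w\|_p$, where $\eta>0$ depends neither on $\Omega$ nor on $L$. Thus $\ldm_\eps(W,\Omega)>\kappa|\Omega|$ for all $\eps\le\eta$.
\end{proof}

The case $p=1$ below is \cite[Remark 9.1]{Gou}, with a Neumann series in place of duality. The case $p=2$ is the classical argument of Murray and von Neumann.

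\begin{proof}[Proof of theorem \ref{tpos}]
Let $\delta_a$ be the Dirac mass at $(e_\Gamma,a)$, for $1\le a\le m$.

If $p=1$, choose $k$ and $y_a\in Y_k$ with $\|y_a-\delta_a\|_1\le\frac12$ for all $a$. The operator $\gamma\delta_a\mapsto\gamma y_a$ is within $\frac12$ of the identity, so it is onto. Its image lies in $Y_k$. Hence $Y_k$ is the whole space, and $Y\cap Y_k=Y$.

If $p=2$, note that a bounded equivariant operator $U$ satisfies $\langle U\delta_a,\gamma\delta_b\rangle=\langle\gamma^{-1}\delta_a,U^*\delta_b\rangle$, and so $\sum_a\|U\delta_a\|_2^2=\sum_a\|U^*\delta_a\|_2^2$. Let $P$ and $P_k$ be the orthogonal projections onto $Y$ and $Y_k^\perp$. If $Y\cap Y_k=\{0\}$, then $P_kP$ has kernel $Y^\perp$. The partial isometry $U$ in its polar decomposition is equivariant, with $U^*U=P$ and $UU^*\le P_k$. Therefore
\[
0<\sum_a\|P\delta_a\|_2^2=\sum_a\|U\delta_a\|_2^2=\sum_a\|U^*\delta_a\|_2^2\le\sum_a\|P_k\delta_a\|_2^2 .
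\]
This is impossible for large $k$, since the right-hand side tends to $0$.

In both cases, take $0\neq y\in Y\cap Y_k$. As $\gamma\to\infty$, the translates $\gamma y$ tend pointwise to $0$ while keeping the same norm, so they span a space of infinite dimension. After a translation, $y(e_\Gamma,a)\neq0$ for some $a$. For $\Gamma$ amenable, lemma \ref{ldim} with $y_a=y$ and the other vectors zero gives $\dlp(Y\cap Y_k)>0$.
\end{proof}

\section{Invariance}\label{sinv}

The proof of \cite[Theorem 1.2]{Gou} relies on the property called P2 there: if $W\to W'$ is a continuous equivariant injection given by convolution with a finitely supported matrix-valued function, then $\dlp W\le\dlp W'$. It is applied to the sum map $Y\oplus Y_k\to\ell^p(\Gamma;V)$.

\begin{prop}
For $p\in\,]1,2[$ and $\Gamma=\zz$, property {\normalfont P2} fails for such a sum map.
\end{prop}

\begin{proof}
Take $Y,Y_n\subset\ell^p(\zz)$ as in theorem \ref{tneg}, so that the sum map is injective on $Y\oplus Y_n\subset\ell^p(\zz;\kk^2)$. Choose $y\in Y$ with $y(0)\neq0$, and rescale it so that $y(0)=\|y\|_2^2=:\alpha>0$. Choose $z_n\in Y_n$ tending to $\delta$ in $\ell^p$, hence in $\ell^2$. Lemma \ref{ldim}, applied to $(y,0)$ and $(0,z_n)$, gives
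\[
\dlp(Y\oplus Y_n)\geq\frac{|\alpha+z_n(0)|^2}{\alpha+\|z_n\|_2^2}\longrightarrow1+\alpha .
\]
For large $n$ this exceeds $1$, whereas $\dlp\ell^p(\zz)\le1$.
\end{proof}

The argument offered for P2, in \cite[Theorem 8.4]{Gou}, assumes at one point that a vector of the subspace may be taken to be supported in a finite set. Truncation does not preserve an invariant subspace, so this step is not justified.

\section{Further remarks and questions}\label{sfin}

\begin{rem}
The space $Y$ of theorem \ref{tneg} has positive $\ell^p$ dimension when $\Gamma$ is amenable, by lemma \ref{ldim}. In \cite[Remark (iii)]{MP} it is conjectured that a closed invariant subspace has $\ell^p$ dimension zero if and only if it meets every term of some exhaustion trivially. This equivalence is therefore false for $p\in\,]1,2[$.
\end{rem}

\begin{rem}
For a compact subset $X$ of the circle, consider the infimum of $\|\widehat\phi\|_p$ over the continuous functions $\phi$ equal to $1$ on $X$. For $p>2$ this is the Fourier capacity of \cite{LP}. For $p\in\,]1,2[$, take a $(K,\eps)$-splitting on $\zz$. By S1 and S2, the support of each $\widehat{u_i}$ has capacity less than $\eps$. By S3 and H\"older's inequality, the union of these $K$ sets has capacity at least $(1-\eps)/(1+\eps)$. This failure of subadditivity is the source of the counterexample.
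\end{rem}

The subspaces built here are cut out by infinitely many convolution equations, and no consequence for the $\ell^p$ cohomology of amenable groups is claimed. Commutativity was used in the proof of theorem \ref{tneg}, which leaves the analogue of a conjecture made in \cite{MP} for $p>2$.

\begin{ques}
Does the conclusion of theorem \ref{tneg} hold for every infinite group?
\end{ques}

\end{document}
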